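\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\title{Induced-minor-closed classes with constant domination-packing ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonamy, Csik\'os, Gujgiczer and Yuditsky asked in which graph classes the domination number is at most a constant times the packing number, and they showed that split graphs do not form such a class. We prove that, for classes closed under induced minors, split graphs are the only obstruction. More generally, in graphs excluding a fixed split graph as an induced minor, every family of balls of arbitrary radii with no $k+1$ pairwise disjoint members can be pierced by $O(k)$ vertices. This extends the theorem of Bousquet et al.\ on minor-free graphs to every induced-minor-closed class where it can hold. It also determines on which of these classes minimum dominating set has a constant-factor approximation, assuming $\mathrm P\neq\mathrm{NP}$. When an arbitrary induced minor is excluded, we obtain a linear bound after increasing the radii by $2$. When a $K$-fat minor is excluded, an increase of $2K-2$ suffices.
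\end{abstract}

\section{Introduction}

A large collection of disjoint sets is the simplest certificate that a set system cannot be pierced by few points. For balls in a graph, the quality of this certificate depends on the structure of the graph.

\paragraph{Balls in graphs.} All graphs are finite and simple. A \emph{ball} $B$ in a graph $G$ is specified by a center $a_B$ and an integer radius $r_B\ge0$, and consists of the vertices within distance $r_B$ of $a_B$. We write $B^{+s}$ for the ball with the same center and radius $r_B+s$. For a family $\F$ of balls, let $\F^{+s}=\{B^{+s}:B\in\F\}$. The radii within a family need not be equal.

\paragraph{Covering and packing.} A \emph{transversal} of $\F$ is a set of vertices meeting all its members, and a \emph{packing} is a family of pairwise disjoint balls. Let $\tau(\F)$ be the minimum size of a transversal of $\F$, and $\nu(\F)$ the maximum size of a packing contained in $\F$. The fractional relaxations of these parameters are dual linear programs. Their common value $\tau^*(\F)$ satisfies $\nu(\F)\le\tau^*(\F)\le\tau(\F)$.

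When $\F$ consists of all balls of radius $r$, we write $\gamma_r(G)=\tau(\F)$ and $\rho_r(G)=\nu(\F)$. Thus $\gamma=\gamma_1$ is the \emph{domination number} and $\rho=\rho_1$ is the \emph{packing number}. The following problem was posed by Bonamy, Csik\'os, Gujgiczer and Yuditsky.

\begin{question}[\cite{BCGY}]\label{q:main}
Which graph classes have bounded ratio $\gamma/\rho$?
\end{question}

An \emph{induced minor} of $G$ is a graph obtained from $G$ by deleting vertices and contracting edges. We answer Question~\ref{q:main} for all classes closed under these operations.

\subsection{Previous work}

\subsubsection{Domination and packing}
B\"ohme and Mohar~\cite{BM} bounded the ratio in every proper minor-closed class, and Dvo\v r\'ak~\cite{D} in every class of bounded expansion. The bounds of~\cite{BCGY} cover $2$-degenerate, asteroidal triple-free, convex and unit disk graphs, as well as graphs of bounded twin-width. For planar graphs, the conjectured constant is $3$~\cite{DG} and the best known upper bound is $5$~\cite{CvB}.

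Bonamy, Dvo\v r\'ak, Michel and Mik\v san\'ik~\cite{BDMM} answered Question~\ref{q:main} for monotone classes of bounded average degree, and pointed out that dense classes remain poorly understood. They also asked in which classes $\gamma$ is bounded by some function of $\rho$.

\subsubsection{Balls of arbitrary radii}
Chepoi, Estellon and Vax\`es~\cite{CEV} proved that planar graphs of diameter at most $2r$ have $\gamma_r$ bounded by an absolute constant. They conjectured that $\gamma_r=O(\rho_r)$ in planar graphs, uniformly in $r$. After a polynomial bound by Bousquet and Thomass\'e~\cite{BT}, the conjecture was proved in a stronger form.

\begin{theorem}[Bousquet et al.~\cite{B+}]\label{thm:minor}
For every $t$ there is $c_t$ such that $\tau(\F)\le c_t\,\nu(\F)$ for every family $\F$ of balls in a $K_t$-minor-free graph.
\end{theorem}

These proofs use the fact that balls in minor-free graphs have bounded VC-dimension. In $\delta$-hyperbolic graphs, Chepoi and Estellon~\cite{CE} obtained a packing-covering theorem in which the radii increase by $O(\delta)$.

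\subsection{Our results}

\subsubsection{A characterization}
A graph is \emph{split} if its vertex set is the union of a clique and an independent set. Our main result is the following.

\begin{theorem}\label{thm:main}
For every split graph $H$ there is $c_H$ such that, if $G$ does not contain $H$ as an induced minor, then every family $\F$ of balls in $G$ satisfies
\[\tau(\F)\le c_H\,\nu(\F).\]
In particular, $\gamma_r(G)\le c_H\,\rho_r(G)$ for all $r$.
\end{theorem}

The case $H=K_t$ is Theorem~\ref{thm:minor}. Taking $H$ to be a clique with a pendant vertex at each of its vertices covers asteroidal triple-free graphs, and more generally graphs of bounded asteroidal number. The balls in Theorem~\ref{thm:main} can have unbounded VC-dimension. This already happens in complements of bipartite graphs, which exclude three isolated vertices as an induced minor.

Split graphs with $\rho=1$ can have arbitrarily large $\gamma$~\cite{BCGY}, so Theorem~\ref{thm:main} has a converse. This settles both Question~\ref{q:main} and the question of~\cite{BDMM} for induced-minor-closed classes.

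\begin{theorem}\label{thm:char}
For a class $\G$ closed under induced minors, the following are equivalent.
\begin{enumerate}[(i)]
\item Some split graph does not belong to $\G$.
\item The ratio $\tau/\nu$ is bounded over all nonempty families of balls in graphs of $\G$.
\item The ratio $\gamma/\rho$ is bounded on $\G$.
\item On $\G$, the parameter $\gamma$ is bounded by a function of $\rho$.
\item The graphs of diameter at most $2$ in $\G$ have bounded domination number.
\end{enumerate}
\end{theorem}

The same condition governs approximability.

\begin{theorem}\label{thm:algo}
Let $\G$ be closed under induced minors. If some split graph is not in $\G$, then minimum dominating set has a polynomial-time constant-factor approximation on $\G$. Otherwise it is NP-hard to approximate on $\G$ within any constant factor.
\end{theorem}

\subsubsection{Arbitrary induced minors and fat minors}
A \emph{$K$-fat $K_t$ minor} in $G$ (see~\cite{GP}) consists of connected sets $V_1,\dots,V_t$ and, for each pair $ij$, a path $R_{ij}$ from $V_i$ to $V_j$ with no internal vertex in $V_i\cup V_j$. Any two of these sets and paths must be at distance at least $K$, except for a path and a set at one of its ends. Such minors are studied in coarse graph theory; see~\cite{BLPP} for a separator theorem.

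\begin{theorem}\label{thm:fat}
For every $t$ there is $c_t$ such that, for every integer $K\ge1$, every family $\F$ of balls in a graph with no $K$-fat $K_t$ minor satisfies
\[\tau\big(\F^{+(2K-2)}\big)\le c_t\,\nu(\F).\]
\end{theorem}

For $K=1$ this is again Theorem~\ref{thm:minor}. The increase of the radii does not depend on $t$ or on the radii, and it has to be linear in $K$. The case $K=2$ gives the following statement, which applies for instance to string graphs.

\begin{corollary}\label{cor:induced}
For every graph $H$ there is $c_H$ such that every family $\F$ of balls in an $H$-induced-minor-free graph $G$ satisfies $\tau(\F^{+2})\le c_H\,\nu(\F)$. In particular, $\gamma_{r+2}(G)\le c_H\,\rho_r(G)$ for all $r$.
\end{corollary}

\subsection*{Organization}
Section~\ref{sec:tools} describes the method and proves two sparsity lemmas. Section~\ref{sec:fat} treats fat minors. The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:split}--\ref{sec:linear}. Section~\ref{sec:negative} contains the negative results, and Section~\ref{sec:ccl} lists open problems.

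\section{Sparse auxiliary graphs}\label{sec:tools}

Since $\tau$ and $\nu$ are additive over components, we assume that $G$ is connected. Two vertex sets are \emph{anticomplete} if their distance is at least $2$. For a ball $B$, put
\[f_B(v)=\dist(a_B,v)-r_B,\]
so that $B=\{v:f_B(v)\le0\}$. The \emph{interior} of $B$ is $B^\circ=\{v:f_B(v)\le-1\}$. If $r_B\ge1$, then $B^\circ$ is a ball and $N[B^\circ]=B$. For a family $\F$ of balls of positive radii, let $\F^\circ=\{B^\circ:B\in\F\}$.

\paragraph{Proof technique.} The proof of Theorem~\ref{thm:main} has three steps.
\begin{itemize}
\item We bound $\tau(\F)$ linearly in $\nu(\F^\circ)$ by random sampling.
\item Given a packing $\cP$, we find $O(|\cP|)$ vertices such that the members of $\cP$ met by any ball avoiding them form a clique in a fixed sparse graph. This reduces the problem to families with bounded $\nu$.
\item If $\nu$ is bounded and $\tau$ is very large, we choose balls one by one so that their interiors are pairwise anticomplete and their Venn diagram has exponentially many nonempty cells. This produces $H$ as an induced minor, and replaces the bound on the VC-dimension.
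\end{itemize}
The reduction to bounded $\nu$ through a maximum packing follows the plan of~\cite{B+}, as does our use of Clarkson--Shor sampling~\cite{CS} for fractional packings. The next observation is a quantitative form of the shortest-path argument in~\cite{CEV,BT}.

\begin{observation}\label{obs}
Let $B,B'$ be balls.
\begin{enumerate}[(a)]
\item If $u$ lies on a shortest path from $a_B$ to $x$, then $(f_{B'}-f_B)(u)\ge(f_{B'}-f_B)(x)$.
\item For all $u,u'$ we have $2\dist(u,u')\ge(f_{B'}-f_B)(u)+(f_B-f_{B'})(u')$.
\end{enumerate}
\end{observation}
\begin{proof}
Both functions change by at most $1$ along an edge, and in (a) we have $f_B(u)=f_B(x)-\dist(u,x)$.
\end{proof}

By Mader's theorem~\cite{M}, sufficiently large average degree forces a subdivision of any given graph. For $t\ge2$, fix an integer $d=d(t)\ge1$ such that every graph $J$ with $|E(J)|>d|V(J)|$ contains a subdivision of $K_t$ in which every edge is subdivided at least twice.

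\begin{lemma}\label{lem:fat}
Let $G$ have no $K$-fat $K_t$ minor, and assign a connected set $W_e\subseteq V(G)$ to each edge $e$ of a graph $J$. Suppose that $W_e$ and $W_{e'}$ intersect if $e,e'$ share an end, and are at distance at least $K$ otherwise. Then $|E(J)|\le d|V(J)|$.
\end{lemma}
\begin{proof}
Otherwise, take a subdivision as above. For a branch vertex $i$, let $V_i$ be the union of the sets $W_e$ over the edges of the subdivision at $i$. For branch vertices $i,j$, consider the edges of their path that contain neither $i$ nor $j$. The union of the corresponding sets is connected and meets $V_i$ and $V_j$. Choose $R_{ij}$ inside it. Whenever two of these sets and paths are required to be far apart, they come from vertex-disjoint sets of edges of $J$. Hence they form a $K$-fat $K_t$ minor.
\end{proof}

When a split graph is excluded, we can allow arbitrary edges between the middle parts of the connecting paths.

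\begin{definition}
A \emph{layout} of a graph $J$ in $G$ assigns a vertex $a_i$ to each $i\in V(J)$ and an $a_i$--$a_j$ path $P_e$ to each edge $e=ij$. The path $P_e$ is partitioned into consecutive subpaths $L_{ij}\ni a_i$, $Q_e$ and $L_{ji}\ni a_j$, where $Q_e$ may be empty. We require that
\begin{enumerate}
\item[(L1)] $L_{ij}$ is anticomplete to $P_{e'}$ whenever $i$ is not an end of $e'$;
\item[(L2)] $Q_e$ is disjoint from $P_{e'}$ whenever $e'\ne e$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:layout}
Let $H$ be a split graph on $t$ vertices that is not an induced minor of $G$. If $J$ has a layout in $G$, then $|E(J)|\le d|V(J)|$.
\end{lemma}
\begin{proof}
Otherwise we may assume that $J$ is a subdivision of $K_t$ as above, with set of branch vertices $V(H)$. For $i\in V(H)$, let $V_i=\bigcup_jL_{ij}$. For distinct $i,k\in V(H)$, let $C_{ik}$ be the union of the paths $Q_e$ over the edges $e$ of the subdivided edge $ik$, and of the paths $L_{jj'}$ over its internal vertices $j$.

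All these sets are connected, and they are pairwise disjoint by (L1) and (L2). The set $C_{ik}$ has neighbors in $V_i$ and in $V_k$. By (L1), $V_i$ is anticomplete to $V_k$ for $k\ne i$, and to $C_{kl}$ for $k,l\ne i$.

Every edge $ik$ of $H$ has an end $k$ in the clique of $H$. Add $C_{ik}$ to $V_k$ for one such end. The resulting sets are connected, disjoint, and realize all edges of $H$. Every non-edge $ik$ has an end $i$ in the independent set. Nothing was added to $V_i$, and only sets $C_{kl}$ with $l\neq i$ were added to $V_k$, so these two sets remain anticomplete. Thus $H$ is an induced minor of $G$, a contradiction.
\end{proof}

We also use a standard rounding argument. A \emph{fractional packing} of $\F$ is a map $y:\F\to[0,1]$ such that the balls containing any given vertex have total weight at most $1$. For any $y:\F\to[0,1]$, write $|y|=\sum_By_B$, and let $I(y)$ be the sum of $y_By_{B'}$ over the unordered pairs of distinct intersecting members of $\F$.

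\begin{lemma}\label{lem:round}
If $y:\F\to[0,1]$ satisfies $I(y)\le b|y|$ for some $b\ge1$, then $|y|\le4b\,\nu(\F)$.
\end{lemma}
\begin{proof}
Select each $B$ independently with probability $y_B/(2b)$, and discard one ball from each intersecting pair. The remaining packing has expected size at least $|y|/(2b)-I(y)/(4b^2)\ge|y|/(4b)$.
\end{proof}

\section{Graphs excluding a fat minor}\label{sec:fat}

In this section $G$ has no $K$-fat $K_t$ minor, $d=d(t)$, and $M=K-1$. We bound the two integrality gaps separately, each at the cost of increasing the radii by $M$.

\begin{lemma}\label{lem:fatpack}
Every family $\F$ of balls satisfies $\tau^*(\F^{+M})\le16d\,\nu(\F)$.
\end{lemma}
\begin{proof}
Let $y$ be an optimal fractional packing of $\F^{+M}$, viewed as a function on $\F$. For each pair $e=\{B,B'\}$ of intersecting members of $\F$, fix $m_e\in B\cap B'$. Let $W_e$ be the union of a shortest $a_B$--$m_e$ path and a shortest $a_{B'}$--$m_e$ path.

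Select each $B$ independently with probability $y_B/2$. Define a graph $J$ on the selected balls: an intersecting pair $e$ is an edge if no third selected ball $C$ has $m_e\in C^{+M}$. Given that both members of $e$ are selected, this happens with probability at least $1/2$.

If $e,e'$ are disjoint edges, $B\in e$ and $C\in e'$, then $(f_C-f_B)(m_e)\ge K$ and $(f_B-f_C)(m_{e'})\ge K$. So $\dist(W_e,W_{e'})\ge K$ by Observation~\ref{obs}, and Lemma~\ref{lem:fat} applies to $J$. Taking expectations gives $I(y)/8\le d|y|/2$. Now apply Lemma~\ref{lem:round} with $b=4d$.
\end{proof}

The next lemma is an $\varepsilon$-net theorem with a gap between the sets that are measured and the sets that are pierced. Sparse auxiliary graphs were used to build linear-size nets in~\cite{PR,BGMR}, and nets with a gap appear in~\cite{BCT}.

\begin{lemma}\label{lem:net}
Every family $\F$ of balls satisfies $\tau(\F^{+M})\le16d\,\tau^*(\F)$.
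\end{lemma}
\begin{proof}
Assume $\F\ne\emptyset$. By scaling a rational optimal fractional transversal, we obtain an integer $q\ge8d$ and a set $X$ of $q\tau^*(\F)$ tokens, placed on vertices so that each ball of $\F$ contains at least $q$ tokens. For $Y\subseteq X$, let $\F_Y$ consist of the balls of $\F$ containing at least $q$ tokens of $Y$. Let $b$ be the least real number such that
\[\tau(\F_Y^{+M})\le b|Y|/q\qquad\text{for all }Y\subseteq X,\]
and fix a nonempty $Y$ attaining equality. It suffices to prove $b\le16d$.

Let $Z$ contain each token of $Y$ independently with probability $p=8d/q$. Call a pair $e$ of tokens of $Y$ \emph{exposed} if some $B_e\in\F_Y$ contains both tokens while $B_e^{+M}$ contains no token of $Z\setminus e$. Let $N$ be the number of exposed pairs, and let $J$ be the graph on $Z$ whose edges are the exposed pairs inside $Z$.

For $e\in E(J)$, let $W_e$ be the union of shortest paths from the center of $B_e$ to the two tokens of $e$. If $e,e'$ are disjoint edges, then $f_{B_{e'}}-f_{B_e}\ge K$ at both tokens of $e$, and symmetrically for $e'$. By Observation~\ref{obs}, Lemma~\ref{lem:fat} applies to $J$. Whether $e$ is exposed depends only on $Z\setminus e$, so
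\[p^2\,\mathbb E N=\mathbb E|E(J)|\le dp|Y|.\]
Thus $\mathbb EN\le q|Y|/8$.

Consider the balls $B\in\F_Y$ for which $B^{+M}$ contains no token of $Z$, and let $Y'$ be the set of tokens of $Y$ in their union. All these balls belong to $\F_{Y'}$. Each token of $Y'$ lies in at least $q-1\ge q/2$ exposed pairs. Hence $|Y'|\le4N/q$ and $\mathbb E|Y'|\le|Y|/2$. Consequently,
\[\frac{b|Y|}{q}=\tau(\F_Y^{+M})\le\mathbb E\Big(|Z|+\frac{b|Y'|}{q}\Big)\le\Big(8d+\frac b2\Big)\frac{|Y|}{q},\]
and so $b\le16d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat} and Corollary~\ref{cor:induced}]
The two lemmas give
\[\tau(\F^{+2M})\le16d\,\tau^*(\F^{+M})\le256d^2\,\nu(\F).\]
A $2$-fat $K_t$ minor contains every $t$-vertex graph $H$ as an induced minor: for each edge $ij$ of $H$ with $i<j$, add the internal vertices of $R_{ij}$ to $V_i$. So the corollary follows from the case $K=2$.
\end{proof}

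\section{Graphs excluding a split graph}\label{sec:split}

In Sections~\ref{sec:split}--\ref{sec:linear}, we fix a split graph $H$ on $t\ge2$ vertices and put $d=d(t)$. All host graphs $G$ exclude $H$ as an induced minor. In particular, they have no $2$-fat $K_t$ minor.

\subsection{Fractional packings}

\begin{lemma}\label{lem:splitpack}
Every fractional packing $y$ of a family of balls satisfies $I(y)\le13d|y|$.
\end{lemma}
\begin{proof}
The pairs in which one ball contains the center of the other contribute at most $|y|$ to $I(y)$. Call the other intersecting pairs \emph{proper}.

For a proper pair $e=\{B,B'\}$, let $P_e$ be a shortest path from $a_B$ to $a_{B'}$. On this path, $f_B+f_{B'}$ is constant and at most $0$. The function $f_{B'}-f_B$ starts positive, decreases by $2$ at each step, and ends negative. Let $L_{BB'}$, $Q_e$ and $L_{B'B}$ be the parts where it is positive, zero and negative, respectively. Then $f_B\le-1$ on $L_{BB'}$ and $f_{B'}\le-1$ on $L_{B'B}$, while $Q_e\subseteq B\cap B'$ has at most one vertex. The \emph{test vertices} of $e$ are the last vertex of $L_{BB'}$, the first vertex of $L_{B'B}$, and the vertex of $Q_e$ if there is one.

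Select each ball $B$ independently with probability $y_B/6$. Define a graph $J$ on the selected balls: a proper pair is an edge if none of its test vertices lies in a third selected ball. Given that both balls are selected, this happens with probability at least $1/2$. For an edge $e=\{B,B'\}$ and a selected ball $C\notin e$, Observation~\ref{obs}(a) gives
\begin{equation}\label{eq:margin}
f_C-f_B\ge2\ \text{ on }L_{BB'},\qquad f_C-f_B\ge1\ \text{ on }Q_e.
\end{equation}

We check that the paths form a layout of $J$. Let $u\in L_{BB'}$ and $u'\in P_{e'}$, where $e'=\{C,C'\}$ does not contain $B$. If $u'\notin Q_{e'}$, say $u'\in L_{CC'}$, then $(f_B-f_C)(u')\ge2$ and $(f_C-f_B)(u)\ge1$. If $u'\in Q_{e'}$, choose the names so that $C\ne B'$. Then $(f_B-f_C)(u')\ge1$ and $(f_C-f_B)(u)\ge2$. In both cases Observation~\ref{obs}(b) gives $\dist(u,u')\ge2$, which proves (L1).

By \eqref{eq:margin}, at a vertex of $Q_e$ the selected balls $C$ minimizing $f_C$ are exactly the two members of $e$. At a vertex of a path $L_{BB'}$ the minimizer is unique. This proves (L2).

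Apply Lemma~\ref{lem:layout} and take expectations. The sum of $y_By_{B'}/72$ over the proper pairs is at most $d|y|/6$, so these pairs contribute at most $12d|y|$ to $I(y)$.
\end{proof}

\begin{corollary}\label{cor:frac}
Let $\F$ be a family of balls.
\begin{enumerate}[(a)]
\item We have $\tau^*(\F)\le52d\,\nu(\F)$.
\item If all radii are positive, then $\tau(\F)\le832d^2\,\nu(\F^\circ)$.
\item If $\cP,\cP'$ are packings with no common member, then at most $26d(|\cP|+|\cP'|)$ pairs in $\cP\times\cP'$ intersect.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from Lemmas~\ref{lem:splitpack} and~\ref{lem:round}. For (b), apply Lemma~\ref{lem:net} with $M=1$ and then part (a), both to $\F^\circ$. For (c), apply Lemma~\ref{lem:splitpack} with weight $1/2$ on each member of $\cP\cup\cP'$.
\end{proof}

\subsection{Balls meeting a packing}

Call two members of a packing related if some ball meets both. This relation can be dense. We show that it becomes sparse once we discard the balls through a small set of vertices.

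\begin{lemma}\label{lem:local}
Let $c=1250d^2$. For every packing $\cP$ and every family $\F$ of balls, there are a set $Z$ of at most $c|\cP|$ vertices and a $c$-degenerate graph $J$ on $\cP$ with the following property. If $B\in\F$ is disjoint from $Z$, then the members of $\cP$ meeting $B$ form a clique in $J$. In particular, there are at most $c+1$ of them.
\end{lemma}
\begin{proof}
Put $D=52d$, and call a ball of $\F$ \emph{deep} if its interior meets more than $D$ members of $\cP$. If $\cP'$ is a packing of interiors of deep balls, Corollary~\ref{cor:frac}(c) gives $D|\cP'|\le26d(|\cP|+|\cP'|)$, and hence $|\cP'|\le|\cP|$. By Corollary~\ref{cor:frac}(b), the deep balls have a transversal of size at most $832d^2|\cP|$. Initially, let $Z$ consist of this transversal and the centers of the members of $\cP$, and let $J$ have no edges.

\medskip\noindent\emph{Construction.}
Suppose that some $B\in\F$ avoids the current set $Z$ and meets two members $S,T$ of $\cP$ that are not adjacent in $J$. Add the edge $e=ST$ to $J$ and put $B_e=B$. Note that $B_e$ is not deep, and that $S$ and $T$ have positive radii. We now construct a path $Q_e$ from $S$ to $T$, whose two ends will be added to $Z$.

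Put $\delta_e(u)=\dist(u,S\cup T)$. Join the center of $B_e$ by shortest paths to a vertex of $B_e\cap S$ and to a vertex of $B_e\cap T$. This gives a walk from $S$ to $T$ on which $f_{B_e}+\delta_e\le0$. The walk has consecutive vertices $v,v'$ with $\delta_e(v)=\dist(v,S)$ and $\delta_e(v')=\dist(v',T)$. Take a shortest path from $v$ to $S$, ending at $z$, and a shortest path from $v'$ to $T$, ending at $z'$. At each step along these two paths, $\delta_e$ decreases by $1$ and $f_{B_e}$ increases by at most $1$. Together with the edge $vv'$, they therefore contain a $z$--$z'$ path $Q_e$ such that
\begin{equation}\label{eq:Q}
f_{B_e}(u)+\delta_e(u)\le0\quad\text{and}\quad\dist(u,\{z,z'\})=\delta_e(u)\qquad\text{for all }u\in Q_e.
\end{equation}

In particular, $Q_e$ meets $S\cup T$ only in $z$ and $z'$. So $z$ has a neighbor outside $S$, and $z\notin S^\circ$. Let $L_{ST}\subseteq S^\circ$ be a shortest $a_S$--$z$ path with $z$ removed, and define $L_{TS}\subseteq T^\circ$ in the same way. Let $P_e$ be the path formed by $L_{ST}$, $Q_e$ and $L_{TS}$. Add $z,z'$ to $Z$ and repeat. When the process stops, the clique property holds.

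\medskip\noindent\emph{Sparsity of $J$.}
Let $\cS\subseteq\cP$, and let $U$ be the union of the balls in $\cS$. Call an edge $e$ of $J[\cS]$ \emph{clean} if $B_e^\circ$ meets no member of $\cS$ other than possibly the ends of $e$. We claim that our paths form a layout of the graph of clean edges.

Let $e$ be clean and $u\in Q_e$. By \eqref{eq:Q}, every vertex at distance less than $\delta_e(u)$ from $u$ lies in $B_e^\circ$. Therefore
\begin{equation}\label{eq:U}
\delta_e(u)=\dist(u,U).
\end{equation}
So $Q_e$ meets $U$ only in its ends, and $P_e$ meets no member of $\cS$ other than the ends of $e$. Since $N[L_{ST}]\subseteq S$ for every edge $ST$, this gives (L1). It also shows that $Q_e$ avoids the interiors of all members of $\cS$.

For (L2), it remains to exclude a vertex $u\in Q_e\cap Q_{e'}$, where $e,e'$ are clean and $e$ was added first. By \eqref{eq:Q} and \eqref{eq:U}, some end $z$ of $Q_e$ satisfies $\dist(u,z)=\delta_e(u)=\delta_{e'}(u)$. Hence
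\[f_{B_{e'}}(z)\le f_{B_{e'}}(u)+\delta_{e'}(u)\le0.\]
This is impossible, since $z$ was already in $Z$ when $B_{e'}$ was chosen. The claim follows.

Now take a subgraph of $J$ with $n$ vertices and $m$ edges, and let $\cS$ contain each of its vertices independently with probability $1/(2D)$. As no $B_e$ is deep, each of the $m$ edges is present and clean with probability at least $1/(8D^2)$. Lemma~\ref{lem:layout} gives $m/(8D^2)\le dn/(2D)$, that is, $m\le4dDn$. Thus $J$ is $8dD$-degenerate, and
\[|Z|\le(832d^2+1+8dD)|\cP|\le c|\cP|.\qedhere\]
\end{proof}

\section{Families with few disjoint balls}\label{sec:bounded}

\begin{theorem}\label{thm:bounded}
For every $k$ there is $g(k)$, depending only on $k$ and $H$, such that every family $\F$ of balls with $\nu(\F)\le k$ satisfies $\tau(\F)\le g(k)$.
\end{theorem}

\begin{proof}
Suppose not. Then there are $H$-induced-minor-free graphs $G_n$ and families $\F_n$ of balls in them with $\nu(\F_n)\le k$ and $\tau(\F_n)\to\infty$. Each $\F_n$ has at most $k$ balls of radius $0$, and we discard these.

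\medskip\noindent\emph{Conventions.}
In the rest of the proof, every ball, vertex set and family depends on $n$, and we omit this index. Thus choosing a ball means choosing one ball for each $n$. Constants do not depend on $n$. We pass to subsequences finitely many times without changing notation.

A family $\E\subseteq\F$ is \emph{large} if $\tau(\E)\to\infty$, and \emph{small} if $\tau(\E)$ is bounded. On a suitable subsequence, any given family is large or small. Since $\tau$ is subadditive, removing a small family from a large one leaves a large family. Likewise, if a large family is the union of a constant number of families, then one of them is large on a subsequence.

A vertex set $A$ is \emph{heavy} for $\E$ if there are a constant $\varepsilon>0$ and a nonempty multiset $W$ of vertices of $A$ such that
\[|B\cap W|\ge\varepsilon|W|\qquad\text{for all }B\in\E,\]
where sizes count multiplicities. It is \emph{almost heavy} for $\E$ if it is heavy once a small subfamily is removed from $\E$. Both properties pass to subfamilies and subsequences. By Corollary~\ref{cor:frac}(a), we have $\tau^*(\F)\le52dk$, so $V(G)$ is heavy for $\F$.

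The first two claims will let us cut a heavy set into two heavy sets with a ball.

\begin{claim}\label{cl:in}
If $A$ is heavy for a large family $\E$, then there is a large $\E'\subseteq\E$ such that $A\cap B$ is almost heavy for $\E'$, for every choice of $B\in\E'$.
\end{claim}
\begin{proof}
Let $W$ and $\varepsilon$ witness that $A$ is heavy. For $B\in\E$, put
\[\E_B=\{B'\in\E:|B'\cap B\cap W|<\varepsilon^2|W|/2\}.\]
If $\max_B\tau(\E_B)$ is bounded, take $\E'=\E$. The multiset $B\cap W$ is then the required witness.

Otherwise we may choose $B$ so that $\E_B$ is large. We have $|W\setminus B|\le(1-\varepsilon)|W|$, and each member of $\E_B$ contains more than $(\varepsilon-\varepsilon^2/2)|W|$ elements of $W\setminus B$. In particular $\varepsilon<1$. Since
\[\frac{\varepsilon-\varepsilon^2/2}{1-\varepsilon}\ge\varepsilon+\frac{\varepsilon^2}2,\]
we can start again with $\E_B$, $W\setminus B$ and $\varepsilon+\varepsilon^2/2$. This can happen only a constant number of times.
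\end{proof}

\begin{claim}\label{cl:out}
Let $\E_1,\E_2$ be large, and let $A$ be heavy for $\E_1\cup\E_2$. There are large families $\E_1'\subseteq\E_1$, $\E_2'\subseteq\E_2$ and indices $\{a,b\}=\{1,2\}$ such that $A\setminus B$ is almost heavy for $\E_b'$, for every choice of $B\in\E_a'$.
\end{claim}
\begin{proof}
Let $\varepsilon\le1/4$ be a constant with which $A$ is heavy. For a multiset $X$, put
\[\E_i(X)=\{B\in\E_i:|B\cap X|<\varepsilon|X|\}.\]
Choose a nonempty multiset $W$ in $A$ of minimum size such that $\tau(\E_b(W))\le\tau(\E_b)/2$ for some $b\in\{1,2\}$. It exists because $A$ is heavy. We may assume that $b$ does not depend on $n$. Let $a$ be the other index.

The family $\E_b\setminus\E_b(W)$ is large and each of its members meets $W$, so $|W|\to\infty$. By minimality, $\tau(\E_a(X))>\tau(\E_a)/2$ for every nonempty $X\subsetneq W$. For $X\subsetneq W$, put
\[\D(X)=\{B'\in\E_b:|B'\cap X|>|X|/2\}.\]

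Suppose first that $\max_X\tau(\D(X))$ is unbounded. Choose $X$ so that $\D(X)$ is large, and take $\E_a'=\E_a(X)$ and $\E_b'=\D(X)$. For $B\in\E_a'$, every member of $\E_b'$ contains more than $|X|/4$ elements of $X\setminus B$. Hence $A\setminus B$ is heavy for $\E_b'$.

Suppose now that $\max_X\tau(\D(X))$ is bounded. Let $X$ be $W$ with one element removed, and take $\E_a'=\E_a(X)$ and $\E_b'=\E_b\setminus\E_b(W)$. We may assume $|W|\ge2/\varepsilon$. For $B\in\E_a'$ we have $|B\cap W|\le\varepsilon|W|+1<|W|$, so $\D(B\cap W)$ is small. Every $B'\in\E_b'$ outside this small family satisfies
\[|B'\cap(W\setminus B)|\ge\varepsilon|W|-\frac{\varepsilon|W|+1}2\ge\frac{\varepsilon|W|}4.\]
Hence $A\setminus B$ is almost heavy for $\E_b'$.
\end{proof}

The third claim keeps the chosen balls apart.

\begin{claim}\label{cl:apart}
If $\E_1,\E_2$ are large, then there is $B\in\E_1$ such that the members of $\E_2$ disjoint from $B^\circ$ form a large family.
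\end{claim}
\begin{proof}
By Corollary~\ref{cor:frac}(b), $\E_1$ has $c+2$ members with pairwise disjoint interiors. Apply Lemma~\ref{lem:local} to the packing formed by these interiors and to the family $\E_2$. The set $Z$ has bounded size, so the members of $\E_2$ avoiding $Z$ form a large family. Each of them is disjoint from at least one of the $c+2$ interiors, and the claim follows.
\end{proof}

Given balls $B_1,\dots,B_s$ and $I\subseteq\{1,\dots,s\}$, the \emph{cell} of $I$ is the set of vertices that lie in $B_i$ exactly for $i\in I$.

\begin{claim}\label{cl:cells}
For every constant $s\ge0$, there are $B_1,\dots,B_s\in\F$ and a large $\E\subseteq\F$ such that
\begin{enumerate}[(a)]
\item the interiors $B_1^\circ,\dots,B_s^\circ$ are pairwise anticomplete and disjoint from every member of $\E$;
\item at least $(3/2)^s$ cells are heavy for $\E$.
\end{enumerate}
\end{claim}
\begin{proof}
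For $s=0$, take $\E=\F$. Suppose that the claim holds for $s$, with heavy cells $A_1,\dots,A_m$. Apply Claim~\ref{cl:in} to each of them in turn, shrinking $\E$ each time. Then set $\E_1=\E_2=\E$ and apply Claim~\ref{cl:out} to each of them in turn, shrinking $\E_1$ and $\E_2$. The conclusions of both claims survive later shrinking. By symmetry, we may assume that Claim~\ref{cl:out} gave $a=1$ for at least $m/2$ cells.

Choose $B_{s+1}\in\E_1$ by Claim~\ref{cl:apart}, and let $\E'$ be the large family of members of $\E_2$ disjoint from $B_{s+1}^\circ$. All $m$ sets $A_j\cap B_{s+1}$, and at least $m/2$ of the sets $A_j\setminus B_{s+1}$, are almost heavy for $\E'$. After at most $2m$ small families are removed from $\E'$, they are all heavy. This proves (b) for $s+1$. Part (a) holds since $B_{s+1}=N[B_{s+1}^\circ]$ belongs to $\E$ and so avoids the earlier interiors.
\end{proof}

Put $N=2d+2$ and choose $s$ with $(3/2)^s>\sum_{i<N}\binom si$. Apply Claim~\ref{cl:cells} and fix one value of $n$ in the final subsequence. The Sauer--Shelah lemma~\cite{S} says that any collection of more than $\sum_{i<N}\binom si$ subsets of an $s$-element set shatters some $N$-element subset. Heavy cells are nonempty. So, after relabeling, for all $1\le i<j\le N$ there is a vertex $m_{ij}$ that lies in $B_i$ and $B_j$ and in no other ball among $B_1,\dots,B_N$.

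Since the interiors are pairwise anticomplete, $B_i\cap B_j^\circ=\emptyset$ whenever $i\ne j$. In particular, no $m_{ij}$ lies in any of these interiors. Let $Q_{ij}=\{m_{ij}\}$. Let $L_{ij}\subseteq B_i^\circ$ and $L_{ji}\subseteq B_j^\circ$ be shortest paths from the centers of $B_i$ and $B_j$ to $m_{ij}$, with $m_{ij}$ removed. The resulting path $P_{ij}$ avoids $B_l=N[B_l^\circ]$ for every $l\le N$ other than $i,j$, which gives (L1). The vertices $m_{ij}$ are distinct and lie outside the interiors, which gives (L2).

Thus $K_N$ has a layout in $G$. As $K_N$ has more than $dN$ edges, this contradicts Lemma~\ref{lem:layout}.
\end{proof}

\section{The linear bound}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cP\subseteq\F$ be a maximum packing, and take $Z$ and $J$ from Lemma~\ref{lem:local}. Order $\cP$ so that each member has at most $c$ later neighbors in $J$. Every ball of $\F$ meets some member of $\cP$. For $S\in\cP$, let $\F_S$ consist of the balls of $\F$ that avoid $Z$ and for which $S$ is the first member of $\cP$ that they meet.

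A ball in $\F_S$ meets no members of $\cP$ other than $S$ and its later neighbors. If $\F_S$ had $c+2$ pairwise disjoint balls, we could use them to replace these at most $c+1$ members, and obtain a larger packing. Hence $\nu(\F_S)\le c+1$. By Theorem~\ref{thm:bounded},
\[\tau(\F)\le|Z|+\sum_{S\in\cP}\tau(\F_S)\le\big(c+g(c+1)\big)\,\nu(\F).\qedhere\]
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:algo}]
Let $\F$ be the family of all balls of radius $1$. The proof above only requires that $\cP$ cannot be enlarged by removing $j\le c+1$ balls and adding $j+1$ balls. Local search finds such a packing in polynomial time. The interiors are single vertices, so no ball is deep, and the construction of $Z$ and $J$ in Lemma~\ref{lem:local} takes polynomial time. Exhaustive search finds a transversal of size at most $g(c+1)$ for each $\F_S$. Together with $Z$, these form a dominating set of size at most $(c+g(c+1))|\cP|$, and $|\cP|\le\gamma(G)$.
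\end{proof}

\section{Negative results}\label{sec:negative}

\subsection{Classes containing all split graphs}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate. Graphs of diameter at most $2$ have $\rho=1$, so (iv)$\Rightarrow$(v).

The implication (v)$\Rightarrow$(i) follows from~\cite{BCGY}, or from the following example. Take independent vertices $v_1,\dots,v_n$ and a clique with one vertex $w_{ij}$ for each pair $i<j$, and join $w_{ij}$ to $v_i$ and $v_j$. This split graph has diameter $2$. No vertex dominates three of the $v_i$, so $\gamma\ge n/2$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:algo}]
We use the standard reduction from set cover. Take the incidence graph of an instance and turn the vertices representing sets into a clique. The domination number of this split graph equals the minimum size of a cover, which is NP-hard to approximate within any constant factor~\cite{DS}.
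\end{proof}

\subsection{The increase of the radii}

Replace every edge of $K_n$ by a path of length $2r$, and let $\F$ consist of the balls of radius $r$ centered at the $n$ original vertices. Then $\nu(\F)=1$. No vertex lies in three members of $\F^{+(r-1)}$, so $\tau(\F^{+(r-1)})\ge n/2$. The graph has diameter at most $4r$, and hence no $(4r+1)$-fat $K_2$ minor. The increase $2K-2$ in Theorem~\ref{thm:fat} is therefore optimal up to a constant factor. The example also shows that no fixed increase works for the class of all graphs.

\section{Conclusion}\label{sec:ccl}

Classes closed under induced minors fall into three types. If a class omits a split graph, then transversals of balls are linearly bounded by packings. If it contains all split graphs but not all graphs, such a bound fails, but holds once the radii are increased by $2$. For the class of all graphs, no fixed increase is enough. We have not determined the least sufficient increase for the second type.

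\begin{question}
Does Corollary~\ref{cor:induced} hold with $\F^{+1}$ in place of $\F^{+2}$?
\end{question}

The constant in Theorem~\ref{thm:fat} is $256\,d(t)^2$, whereas our proof of Theorem~\ref{thm:bounded} gives no explicit value. We do not know whether $c_H$ in Theorem~\ref{thm:main} can be taken polynomial in $|V(H)|$. Our arguments do not improve the constants for specific classes such as planar graphs. They also do not cover classes, such as $2$-degenerate graphs, that have bounded ratio although every graph occurs among their induced minors.

\end{document}
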